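\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, mathtools, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\mult}{mult}
\newcommand{\Span}{\mathrm{Span}_{\mathbb Z}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\mm}{\mathfrak m}

\begin{document}
\pagestyle{plain}
\title{Basic ideals of Schubert varieties:\\ Minimality from the Pieri rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cohomology ring of a Schubert variety in $GL_n/B$ is the quotient of the ring of [A.~Borel, 1953] by a sum of basic ideals. Generators for these ideals were found in [V.~Reiner--A.~Woo--A.~Yong, 2011]. Their conjectured minimality was established in [A.~St.~Dizier--A.~Yong, 2022] by an elimination algorithm in the Hopf algebra of symmetric functions. We give a short proof. An explicit linear map to the cohomology of a smaller Grassmannian kills all positive degree multiples of the ideal and sends the generators to the Schubert basis. Checking this takes only the Pieri rule and the identity $\sum_p(-1)^pe_ph_{k-p}=0$. With one expansion of the Jacobi--Trudi determinant, the same argument also shows that the generators generate.
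\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $X=GL_n/B$ be the manifold of complete flags in $\mathbb C^n$. In 1953, A.~Borel \cite{Borel} presented its integral cohomology ring $H^*(X)$ with $n$ generators and $n$ relations. This ring has a $\mathbb Z$-basis of \emph{Schubert classes} $\sigma_u$, for $u\in S_n$. Restriction to a \emph{Schubert variety} $X_w\subseteq X$ gives
\[H^*(X_w)\cong H^*(X)/I_w,\qquad I_w\coloneqq\Span\{\sigma_u\mid u\not\leq w\},\]
where $\leq$ is Bruhat order. How many elements does it take to generate $I_w$?

In 1992, E.~Akyildiz--A.~Lascoux--P.~Pragacz \cite{ALP} showed that the $\sigma_u\in I_w$ for which $u$ has a single descent suffice. In 2002, V.~Gasharov--V.~Reiner \cite{GR} obtained a bound of $n^2$ for a class of $X_w$ containing the smooth ones. In 2011, V.~Reiner--A.~Woo--A.~Yong \cite{RWY} wrote every $I_w$ as a sum of \emph{basic ideals}
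\[J_v\coloneqq\Span\{\sigma_u\mid u\geq v\}.\]
Here $v$ is \emph{bigrassmannian}, meaning that $v$ and $v^{-1}$ have one descent each. They listed generators for $J_v$ and conjectured that their list is minimal. In 2022, A.~St.~Dizier--A.~Yong \cite{SY} proved the conjecture, so $I_w$ can need exponentially many generators. Finding minimal generators of $I_w$ for every $w$ is still open; see A.~Adams-Jessmore--S.~Griffin--T.~Ryan \cite{AGR}.

\subsection{The main result}
We give a short proof of the theorem of \cite{SY}.

Take integers with $1\leq t\leq\min(r,s)$ and $r+s-t<n$. Let $v_{r,s,t,n}\in S_n$ have the values $s+1,\ldots,s+r-t+1$ in positions $t,\ldots,r$, and the other values in increasing order. These are all the bigrassmannian permutations \cite[Lemma~4.1]{RWY}. Fix $v=v_{r,s,t,n}$ and put
\[i\coloneqq s-t+1,\quad j\coloneqq r-t+1,\quad a\coloneqq\min(n-r-i,\,r-j),\quad b\coloneqq\min(i,j).\]
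Thus $1\leq i\leq n-r$ and $1\leq j\leq r$.

Let $\Lambda$ be the ring of symmetric functions over $\mathbb Z$, with its basis of Schur functions $s_\lambda$. Partitions are drawn in English notation, and $i^j$ is the rectangle with $j$ rows and $i$ columns. For any rectangle $R$, possibly empty, form the graded quotient ring
\[\Lambda(R)\coloneqq\Lambda/\Span\{s_\lambda\mid\lambda\not\subseteq R\}.\]
A symmetric function and its image in $\Lambda(R)$ get the same name. So $s_\lambda=0$ in $\Lambda(R)$ if $\lambda\not\subseteq R$, and the remaining $s_\lambda$ are a basis.

The cohomology ring of the Grassmannian $\Gr_{r,n}$ is $H\coloneqq\Lambda((n-r)^r)$. Pullback makes $H$ a subring of $H^*(X)$. Its basis elements become the $\sigma_u$ for which $u$ has no descent other than $r$, with $\sigma_u=s_{(u(r)-r,\ldots,u(1)-1)}$. On these permutations Bruhat order is containment of partitions, and $\sigma_v=s_{i^j}$. As in \cite{RWY,SY}, we therefore view the basic ideal inside $H$, as
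\[J\coloneqq J_v\cap H=\Span\{s_\nu\mid i^j\subseteq\nu\subseteq(n-r)^r\}.\]

\begin{theorem}[{\cite[Theorem~1.2]{SY}}]\label{thm:main}
The set
\begin{equation}\label{eqn:list}
\{s_\mu\mid i^j\subseteq\mu\subseteq(i^j,b^a)\}=\{s_{(i^j,\lambda)}\mid\lambda\subseteq b^a\}
\end{equation}
generates the ideal $J$ of $H$, and no proper subset of it does.
\end{theorem}

Generation is due to \cite[Theorem~4.8]{RWY}, and minimality was \cite[Conjecture~4.10]{RWY}. We prove both. The proof also explains why (\ref{eqn:list}) is indexed by the Schubert classes of another Grassmannian. Let $\mm\subset H$ be the ideal spanned by the homogeneous elements of positive degree.

\begin{corollary}\label{cor:main}
There is an isomorphism of abelian groups
\[J/\mm J\cong\Lambda(b^a)=H^*(\Gr_{a,a+b}),\qquad s_{(i^j,\lambda)}\mapsto s_\lambda\quad(\lambda\subseteq b^a).\]
Every generating set of $J$ in $H$, or of $J_v$ in $H^*(X)$, has at least $\binom{a+b}{a}$ elements.
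\end{corollary}

Each $J_v$ equals some $I_w$ \cite[Corollary~4.5]{RWY}. The choice $n=4m$, $r=s=2m$, $t=m+1$ has $a=b=m$, and gives the exponential lower bound $\binom{2m}{m}$ of \cite{RWY,SY}.

\subsection{Organization}
In Section~\ref{sec:cut} we cut a diagram containing $i^j$ into the pieces to the right of and below that rectangle, and we see what the Pieri rule does to the pieces. In Section~\ref{sec:conclusion} we multiply the Schur functions of the two pieces, one of them conjugated and signed. The resulting map $\phi$ vanishes on $\mm J$, which gives minimality at once. Generation comes last.

The cutting is taken from \cite[Section~2]{SY}, and signed conjugation (the antipode of $\Lambda$) is the output of the algorithm of \cite[Section~3]{SY}. That paper expands a hypothetical relation into linear equations, analyzes their coefficients with Littlewood--Richardson pictures, and eliminates terms recursively, enlarging the Grassmannian when it is too small for the elimination. Here the obstruction is written down in closed form, so it only has to be tested against the ring generators $h_k$, and none of those steps is needed. The formula for $\phi$ is suggested by the factorization of supersymmetric Schur functions of A.~Berele--A.~Regev \cite{BR}, which P.~Pragacz applied to similar ideals arising from degeneracy loci \cite[Propositions~1.2 and~1.4]{Pragacz}. The proof of Theorem~\ref{thm:main} uses no result from these papers.

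\section{Cutting a diagram in two}\label{sec:cut}

We need three textbook facts about the elementary and complete symmetric functions $e_k$ and $h_k$; see \cite[I.2, I.3, I.5]{Macdonald}.

\begin{itemize}
\item Each of the families $\{e_k\}$ and $\{h_k\}$ generates the ring $\Lambda$, and
\begin{equation}\label{eqn:eh}
\sum_{p+q=k}(-1)^pe_ph_q=0\qquad(k\geq1).
\end{equation}
\item (\emph{Pieri rule}) $h_ks_\nu=\sum_\mu s_\mu$, summed over those $\mu\supseteq\nu$ for which $\mu/\nu$ is a \emph{horizontal $k$-strip}, that is, $k$ boxes in distinct columns. The same holds for $e_ks_\nu$ with \emph{vertical $k$-strips}, that is, $k$ boxes in distinct rows.
\item (\emph{Jacobi--Trudi identity}) $s_\nu=\det(h_{\nu_p-p+q})_{1\leq p,q\leq\ell}$ if $\nu$ has at most $\ell$ rows.
\end{itemize}
The last of these is not used for minimality. The first two show that $J$ is an ideal and that
\begin{equation}\label{eqn:mJ}
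\mm J=\sum_{k\geq1}h_kJ.
\end{equation}

\begin{definition}
A partition $\nu$ with $i^j\subseteq\nu\subseteq(n-r)^r$ is \emph{thin} if it omits the box in row $j+1$ and column $i+1$. In that case, writing $\nu'$ for the conjugate partition, set
\[\alpha(\nu)\coloneqq(\nu'_{i+1},\nu'_{i+2},\ldots),\qquad\beta(\nu)\coloneqq(\nu_{j+1},\nu_{j+2},\ldots).\]
\end{definition}

A thin diagram consists of $i^j$, the conjugate of $\alpha(\nu)$ attached on the right, and $\beta(\nu)$ attached below. The two pieces can be chosen independently, so $\nu\mapsto(\alpha(\nu),\beta(\nu))$ is a bijection
\begin{equation}\label{eqn:bijection}
\{\text{thin partitions}\}\longrightarrow\{\alpha\subseteq j^{\,n-r-i}\}\times\{\beta\subseteq i^{\,r-j}\}.
\end{equation}
The numbers $a$ and $b$ enter the proof through the equality of diagrams
\begin{equation}\label{eqn:intersection}
j^{\,n-r-i}\cap i^{\,r-j}=b^a.
\end{equation}

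\begin{definition}
Let $P\coloneqq\Lambda(j^{\,n-r-i})$ and $Q\coloneqq\Lambda(i^{\,r-j})$. Define a $\mathbb Z$-linear map $\cut:J\to P\otimes Q$ on the basis of $J$ by
\[\cut(s_\nu)\coloneqq\begin{cases}(-1)^{|\alpha(\nu)|}\,s_{\alpha(\nu)}\otimes s_{\beta(\nu)}&\text{if $\nu$ is thin,}\\0&\text{otherwise.}\end{cases}\]
For $k\geq1$, let $d_k\coloneqq\sum_{p+q=k}(-1)^pe_p\otimes h_q\in P\otimes Q$.
\end{definition}

\begin{example}\label{exp:cut}
Let $n=12$, $r=6$ and $i=j=3$. The partition $\nu=(6,4,3,2,2)$ is thin:
\[\begin{array}{cccccc}
\bullet&\bullet&\bullet&\alpha&\alpha&\alpha\\
\bullet&\bullet&\bullet&\alpha&&\\
\bullet&\bullet&\bullet&&&\\
\beta&\beta&&&&\\
\beta&\beta&&&&
\end{array}\qquad\qquad\cut(s_\nu)=s_{211}\otimes s_{22}.\]
Also, $\cut$ takes $h_2s_{333}=s_{533}+s_{4331}+s_{3332}$ to $s_{11}\otimes1-s_1\otimes s_1+1\otimes s_2=d_2$.
\end{example}

\begin{lemma}\label{lem:pieri}
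For $f\in J$ and $k\geq1$, we have $\cut(h_kf)=d_k\cut(f)$.
\end{lemma}
\begin{proof}
We may assume that $f=s_\nu$ is a basis element. If $\nu$ is not thin, then neither is any $\mu\supseteq\nu$, and both sides vanish.

Let $\nu$ be thin, with pieces $\alpha$ and $\beta$. By the Pieri rule, $\cut(h_ks_\nu)$ is the sum of $\cut(s_\mu)$ over the thin $\mu$ for which $\mu/\nu$ is a horizontal $k$-strip. The two pieces of a thin diagram have no column in common. So the condition on $\mu$ says exactly that $\alpha(\mu)/\alpha$ is a vertical $p$-strip and $\beta(\mu)/\beta$ is a horizontal $q$-strip, for some $p+q=k$. By (\ref{eqn:bijection}) and the Pieri rule in $P$ and $Q$,
\[\cut(h_ks_\nu)=\sum_{p+q=k}(-1)^{|\alpha|+p}\,e_ps_\alpha\otimes h_qs_\beta=d_k\cut(s_\nu).\qedhere\]
\end{proof}

\section{Conclusion of the proof}\label{sec:conclusion}

By (\ref{eqn:intersection}), $\Lambda(b^a)$ is a quotient of both $P$ and $Q$. Hence $f\otimes g\mapsto fg$ defines a ring homomorphism $\mult:P\otimes Q\to\Lambda(b^a)$. Put
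\[\phi\coloneqq\mult\circ\cut:J\to\Lambda(b^a).\]

\begin{proposition}\label{prop:phi}
We have $\phi(\mm J)=0$, and $\phi(s_{(i^j,\lambda)})=s_\lambda$ for every $\lambda\subseteq b^a$.
\end{proposition}
\begin{proof}
Identity (\ref{eqn:eh}) says that $\mult(d_k)=0$. So Lemma~\ref{lem:pieri} gives $\phi(h_kf)=\mult(d_k)\,\phi(f)=0$ for all $f\in J$ and $k\geq 1$, and (\ref{eqn:mJ}) gives the first claim. For the second, $(i^j,\lambda)$ is thin with pieces $\emptyset$ and $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}: minimality]
Suppose that for some $\rho\subseteq b^a$,
\[s_{(i^j,\rho)}=\sum_{\lambda\subseteq b^a,\ \lambda\neq\rho}g_\lambda\,s_{(i^j,\lambda)}\qquad\text{with }g_\lambda\in H.\]
Let $c_\lambda\in\mathbb Z$ be the constant term of $g_\lambda$. Applying $\phi$ yields $s_\rho=\sum_{\lambda\neq\rho}c_\lambda s_\lambda$ in $\Lambda(b^a)$. This is impossible, since the $s_\lambda$ with $\lambda\subseteq b^a$ are a basis of that ring.
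\end{proof}

This settles the part of the theorem that was conjectured in \cite{RWY}. For generation we need one more observation.

\begin{lemma}\label{lem:kernel}
The map $\cut$ is surjective, and its kernel lies in $\mm J$.
\end{lemma}
\begin{proof}
By (\ref{eqn:bijection}), $\cut$ is surjective and its kernel is spanned by the basis elements $s_\nu$ with $\nu_{j+1}>i$. Let such a $\nu$ have exactly $\ell$ rows. Expand its Jacobi--Trudi determinant along the last column:
\[s_\nu=\sum_{k=1}^{\ell}(-1)^{\ell-k}\,h_{\nu_k+\ell-k}\;s_{(\nu_1,\ldots,\nu_{k-1},\,\nu_{k+1}-1,\ldots,\nu_\ell-1)}.\]
Every $h$ on the right has positive degree. Every partition on the right has $j$-th part $\nu_j$ or $\nu_{j+1}-1$, so it contains $i^j$. Thus $s_\nu\in\mm J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}: generation]
Let $D$ be the quotient of the ring $P\otimes Q$ by the ideal $(d_1,d_2,\ldots)$. By (\ref{eqn:mJ}) and Lemmas~\ref{lem:pieri} and~\ref{lem:kernel}, $\cut$ induces an isomorphism $J/\mm J\cong D$. In $D[[z]]$, both
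\[\sum_{p\geq0}(e_p\otimes1)(-z)^p\qquad\text{and}\qquad\sum_{p\geq0}(1\otimes e_p)(-z)^p\]
are inverse to $\sum_{q\geq0}(1\otimes h_q)z^q$: the first because all $d_k$ vanish, the second by (\ref{eqn:eh}). Hence $e_p\otimes1=1\otimes e_p$ in $D$ for all $p$, and so $f\otimes1=1\otimes f$ for all $f\in\Lambda$.

It follows that $D$ is spanned by the elements $1\otimes s_\lambda=s_\lambda\otimes1$. Such an element is zero unless $\lambda$ fits in both rectangles of (\ref{eqn:intersection}), that is, unless $\lambda\subseteq b^a$. In that case it is the image of $s_{(i^j,\lambda)}$. So (\ref{eqn:list}) spans $J/\mm J$.

Let $K$ be the ideal generated by (\ref{eqn:list}). Iterating $J=K+\mm J$ gives $J=K+\mm^NJ$ for all $N\geq1$. Since $\mm^N=0$ for $N>r(n-r)$, we conclude that $J=K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The set (\ref{eqn:list}) spans $J/\mm J$, and $\phi$ maps it bijectively to a basis of $\Lambda(b^a)$. So $\phi$ induces the stated isomorphism, and $J/\mm J$ is free abelian of rank $\binom{a+b}{a}$. Any generating set of $J$ spans this group, which gives the bound in $H$.

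The ideal $J_v$ of $H^*(X)$ is generated by $J$ \cite[Sections~3 and~4]{RWY}, and $H^*(X)$ is a free $H$-module by the Leray--Hirsch theorem. Therefore $J_v\cong H^*(X)\otimes_HJ$ and
\[\mathbb Z\otimes_{H^*(X)}J_v\cong\mathbb Z\otimes_HJ=J/\mm J,\]
where positive degree classes act on $\mathbb Z$ by zero. Any generating set of $J_v$ spans the left-hand side, which gives the bound in $H^*(X)$.
\end{proof}

\begin{remark}
The second generating set of \cite{RWY} consists of the $s_\mu$ with $i^j\subseteq\mu\subseteq((i+a)^b,i^{j-b})$. These $\mu$ are the thin partitions with $\alpha(\mu)\subseteq b^a$ and $\beta(\mu)=\emptyset$, and $\phi(s_\mu)=\pm s_{\alpha(\mu)}$. So this set is also a basis of $J/\mm J$, and it generates $J$ minimally for the same reasons as (\ref{eqn:list}).
\end{remark}

\end{document}
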